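\documentclass[preprint,12pt]{elsarticle}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\1{\mathbf 1}\def\e{\mathrm e}\def\i{\mathrm i}\def\dd{\,\mathrm d}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cL{\mathcal L}
\def\Var{\operatorname{Var}}\def\negl{O(n^{-\infty})}\def\lo{{\rm lo}}

\begin{document}
\begin{frontmatter}
\title{Optimal rates in the large scale limit of wavelet coefficients\\ of subordinated processes with long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The wavelet coefficients of a non-linear function of a long memory Gaussian sequence converge, at large scales, to those of a generalized Hermite process. We determine the speed of this convergence. Our bound is uniform over convex sets and holds for every square integrable function, in the whole long memory range. For polynomials it holds in total variation. We also prove matching lower bounds. Partial sums are a special case, so we obtain the optimal Berry--Esseen rate in the Dobrushin--Major--Taqqu theorem.
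\end{abstract}
\end{frontmatter}

\section{Introduction}
Throughout, $X=\{X_\ell\}_{\ell\in\Z}$ is a centered stationary Gaussian sequence of variance one whose spectral density factors as
\[
f(\lambda)=|1-\e^{-\i\lambda}|^{-2d}f^*(\lambda),\qquad 0<d<1/2 .
\]
Here $f^*$ is bounded, and it is continuous and positive at zero. The observed process $Y$ satisfies $(\Delta^KY)_\ell=G(X_\ell)$, where $K\ge0$, $\Delta$ is the difference operator, and $G(X_0)$ is centered and square integrable. Expand $G=\sum_{k\ge q}c_kH_k/k!$ in Hermite polynomials, with $c_q\ne0$, and set
\[
\delta=1-2d,\qquad d(k)=(1-k\delta)/2,\qquad H=d(q)+1/2 .
\]
We always assume $q\delta<1$, so that $G(X)$ has long memory with parameter $d(q)$.

Clausel, Roueff, Taqqu and Tudor \cite{CRTT} proved that the normalized wavelet coefficients of $Y$ converge in finite-dimensional distributions to variables in the $q$th Wiener chaos. We strengthen their theorem in two ways.
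\begin{enumerate}
\item We bound the error uniformly over convex sets, with no further condition on $G$ or $f^*$. In particular $G$ may be discontinuous, $G(X_0)$ may have only two moments, and $f^*$ may vanish on intervals.
\item We show that the bound is optimal. For partial sums it is the exact order of the error for every $G$, unless one explicit constant vanishes.
\end{enumerate}

The theorem of \cite{CRTT} extends those of Dobrushin and Major \cite{DM} and Taqqu \cite{Ta} on partial sums, and that of \cite{MRT} on Gaussian wavelet coefficients. Its sequels \cite{CRTT2,CRT} concern the scalogram. The closest results on rates are the following. For a sum of $n$ terms, with $G=H_q$ and $X$ a fractional Gaussian noise, Breton and Nourdin \cite{BN} constructed a coupling with $L^2$ error $O(n^{-d(q)})$ and deduced the total variation bound $O(n^{-d(q)/q})$. For general $G$ and random fields, Anh, Leonenko, Olenko and Vaskovych \cite{ALO,ALOV} obtained Kolmogorov bounds from a coupling and the concentration function of the limit. Even when the limit has a bounded density, such a second moment argument gives only the power $2/3$ of the $L^2$ error. In the setting of \cite{BN} we show that the exact rate is $n^{-2d(q)}$, the \emph{square} of the coupling error.

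Moldavskaya \cite{Mo}, following work of Loosveldt, Nachit, Nourdin and Tudor, recently proved that Hermite integrals of bounded weights on an interval are Malliavin non-degenerate. We need this for weights that may be unbounded, and include a short proof. Our main difficulty lies before the limit, where the variables need not be differentiable and may be discrete. To handle it we use the Gaussian H\"older inequality of \cite{CDP}, Cauchy--Schwarz symmetrization as in \cite{Go,GT}, a Nikolskii-type inequality for exponential sums (see \cite{BE}), and Markov's inequality as in the polynomial method \cite{NS}.

Sections~\ref{s:filter} and~\ref{s:int} introduce the filters and the limit. The two theorems are stated in Section~\ref{s:res} and proved in Sections~\ref{s:up} and~\ref{s:low}. Section~\ref{s:aux} contains the auxiliary lemmas.

\section{Assumptions on the wavelet filter}\label{s:filter}
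The wavelet coefficients are $W_{j,k}=\sum_\ell h_j(\gamma_jk-\ell)Y_\ell$. The filters $h_j$ are real, and the integers $\gamma_j\uparrow\infty$ satisfy $\gamma_{j+m}/\gamma_j\to\bar\gamma_m>0$ for each $m\in\Z$. With $\widehat h_j(\lambda)=\sum_\ell h_j(\ell)\e^{-\i\lambda\ell}$, we assume:
\begin{description}
\item[a.] \underline{Finite support}: $h_j$ vanishes outside $[-C\gamma_j^C,C\gamma_j^C]$ for some $C$.
\item[b.] \underline{Uniform smoothness}: for some $M\ge K$ and $\alpha>1/2$,
\[
|\widehat h_j(\lambda)|\le C\gamma_j^{1/2}|\gamma_j\lambda|^M(1+\gamma_j|\lambda|)^{-M-\alpha},\qquad|\lambda|\le\pi .
\]
\item[c.] \underline{Asymptotic behavior}: $\gamma_j^{-1/2}\widehat h_j(\cdot/\gamma_j)$ converges pointwise to a non-null function $\widehat h_\infty$.
\end{description}
These are the assumptions of \cite{CRTT}, except that we ask for a polynomial bound on the size of the support. Compactly supported wavelets give the size $O(\gamma_j)$.

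Fix pairs $(m_1,k_1),\dots,(m_p,k_p)$. Since $M\ge K$, the factor $(1-\e^{-\i\lambda})^K$ divides $\widehat h_j$, and so
\[
F_j:=\big(\gamma_j^{-d(q)-K}W_{j+m_i,k_i}\big)_{i\le p}=\gamma_j^{-H}\sum_\ell a_{j,\ell}\,G(X_\ell)
\]
for finitely many vectors $a_{j,\ell}\in\R^p$. Put $A_j(\zeta)=\gamma_j^{-1}\sum_\ell a_{j,\ell}\e^{\i\ell\zeta/\gamma_j}$. By b. and c.,
\begin{equation}\label{Abound}
|A_j(\zeta)|\le C(1+|\zeta|)^{-\alpha},\qquad|\zeta|\le\pi\gamma_j,
\end{equation}
and $A_j$ converges locally in measure to
\[
A(\zeta)=\Big(\bar\gamma_{m_i}^{1/2}\,\e^{\i k_i\bar\gamma_{m_i}\zeta}\,\widehat h_\infty(\bar\gamma_{m_i}\zeta)(\i\zeta)^{-K}\Big)_{i\le p}=:\int_\R\theta(x)\e^{\i x\zeta}\dd x,\qquad\theta\in L^2(\R;\R^p).
\]

Neither c. nor the continuity of $f^*$ comes with a speed, so any error bound must contain a deterministic bias. For $1\le u\le\pi\gamma_j$ define
\begin{gather*}
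\omega_j(u)=\sup_{|\lambda|\le u/\gamma_j}|f^*(\lambda)-f^*(0)|+\Big(\int_{-u}^u|A_j-A|^2\big(1+|\zeta|^{-2d(q)}\big)\dd\zeta\Big)^{1/2},\\
\beta_j=\int_1^{\pi\gamma_j}\omega_j(u)\,u^{-1-2d(q)}\dd u .
\end{gather*}

\noindent{\bf Remarks}
\begin{enumerate}
\item By dominated convergence, $\beta_j\to0$.
\item One has $\beta_j=O(\gamma_j^{-2d(q)})$ under the condition
\begin{equation}\label{reg}
\omega_j(u)\le C(u/\gamma_j)^\beta\quad\text{for some }\beta\in(2d(q),1].
\end{equation}
\item Condition \eqref{reg} holds with $\beta=1$ in the usual examples. For fractional Gaussian noise and FARIMA processes, $f^*(\lambda)=f^*(0)+O(|\lambda|)$. For the filters of a compactly supported multiresolution analysis satisfying b., each component satisfies $A_j(\zeta)=A(\zeta)(1+O(|\zeta|/\gamma_j))$ when $|\zeta|\le c\gamma_j$. The same is true for partial sums, where $K=M=0$, $a_{j,\ell}=\1_{1\le\ell\le\gamma_j}$ and $\theta=\1_{[0,1]}$.
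\end{enumerate}

\section{Integral representations}\label{s:int}
Let $\widehat W$ be a Hermitian complex white noise on $\R$, and $I_k$ the multiple Wiener--It\^o integral of order $k$; see \cite{Ma,Nu}. Write $\Sigma_k(\zeta)=\zeta_1+\dots+\zeta_k$ and $g(\zeta)=f^*(0)^{1/2}|\zeta|^{-d}$. The limit found in \cite{CRTT} is
\[
Z=\frac{c_q}{q!}\,I_q\big((A\circ\Sigma_q)\,g^{\otimes q}\big).
\]
(The factor $1/q!$ comes from the Hermite expansion; it is omitted in the arXiv statement of that result.)

Let $\cF_\Lambda$ be generated by $\widehat W$ on $[-\Lambda,\Lambda]$. Conditioning a multiple integral on $\cF_\Lambda$ restricts its kernel to $[-\Lambda,\Lambda]^k$. We denote by $D$ the Malliavin derivative and by $\|\cdot\|_{m,s}$ the Sobolev norms. For $\Phi$ in the $k$th chaos and $s\ge2$, hypercontractivity gives
\begin{equation}\label{hyper}
\|\Phi\|_{m,s}\le C_{m,s}\,k^{m/2}(s-1)^{k/2}\|\Phi\|_2 .
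\end{equation}

\section{The result and its interpretations}\label{s:res}
For $k>q$ let
\[
r_{j,k}=\begin{cases}
\gamma_j^{-(k-q)\delta/2}&\text{if $k(q-1)$ is even},\\
\gamma_j^{-(k-q)\delta}&\text{if $k(q-1)$ is odd and }k\delta\ne1,\\
\gamma_j^{-(k-q)\delta}\log\gamma_j&\text{if $k(q-1)$ is odd and }k\delta=1,
\end{cases}
\]
and let $r_j$ be the largest of $\gamma_j^{-2d(q)}$ and the numbers $r_{j,k}$ with $k>q$, $c_k\ne0$.

\begin{theorem}\label{T1}
Suppose that the components of $\theta$ are linearly independent. Then the following bounds hold for all large $j$.
\begin{enumerate}[(i)]
\item For every convex Borel set $\mathcal C\subset\R^p$, with a constant independent of $\mathcal C$,
\[
|\P(F_j\in\mathcal C)-\P(Z\in\mathcal C)|\le C(r_j+\beta_j).
\]
\item If $d(q)<b<H$ and $\mathcal N$ is an independent standard Gaussian vector, then
\[
d_{TV}(F_j+\gamma_j^{-b}\mathcal N,Z)\le C_b(r_j+\beta_j).
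\]
\item If $G$ is a polynomial, then $d_{TV}(F_j,Z)\le C(r_j+\beta_j)$.
\end{enumerate}
\end{theorem}

Linear independence is automatic for $p=1$. Without it, $Z$ lies in a hyperplane.

Suppose that \eqref{reg} holds and $r_j=\gamma_j^{-2d(q)}$ for large $j$. We show in Section~\ref{s:low} that the spectral density of $G(X)$ then has an expansion
\begin{equation}\label{fG}
f_G(\lambda)=C_G|\lambda|^{-2d(q)}+\kappa_G+o(1),\qquad\lambda\to0 .
\end{equation}

\begin{theorem}\label{T2}
Let $p=1$ and assume \eqref{reg}. Then
\[
\sup_x|\P(F_j\le x)-\P(Z\le x)|\asymp r_j
\]
in each of the following cases:
\begin{enumerate}[(i)]
\item $r_j=\gamma_j^{-2d(q)}$ for large $j$, and $\kappa_G\ne0$;
\item $r_j\gamma_j^{2d(q)}\to\infty$, and $r_j=r_{j,k}$ for large $j$, where $c_k\ne0$ and $k(q-1)$ is odd;
\item $r_j\gamma_j^{2d(q)}\to\infty$, and $\theta$ has constant sign.
\end{enumerate}
\end{theorem}

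\noindent{\bf Interpretation of the rate.}
The term $\gamma_j^{-2d(q)}$ is the variance of the high frequency noise. The terms $r_{j,k}$ come from the higher chaoses. When $q$ is even and $k$ is odd, a symmetry cancels the first order effect of the $k$th chaos. For example, if $c_{q+1}\ne0$, then
\[
r_j=\gamma_j^{-\min(1-q\delta,\,\delta/2)}\quad(q\text{ odd}),\qquad r_j=\gamma_j^{-\min(1-q\delta,\,\delta)}\quad(q\text{ even}),
\]
with an extra logarithm when $q$ is even and $(q+1)\delta=1$.

\medskip\noindent{\bf Hermite variations.}
Take partial sums of length $n$, $G=H_q$ with $q\ge2$, and fractional Gaussian noise of Hurst index $\mathsf H>1-1/(2q)$. The covariance of $X_\ell$ and $X_{\ell'}$ is the mean of $\mathsf H(2\mathsf H-1)|x-y|^{-\delta}$ over a unit square. Jensen's inequality on each square, which is strict on the $n$ diagonal ones, gives $\Var Z-\Var F_j\ge cn^{-2d(q)}$. Hence $\kappa_G<0$, by \eqref{vardiff} below. The Kolmogorov and total variation distances are therefore both of exact order
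\[
n^{2q(1-\mathsf H)-1}.
\]
This is the bound of \cite{BN} raised to the power $2q$.

\medskip\noindent{\bf Scope.}
If $G$ takes two values, partial sums live on a lattice of span of order $\gamma_j^{-H}$. So Theorem~\ref{T1}(iii) fails for general $G$, and (ii) fails for $b>H$. We do not treat unsmoothed total variation for non-polynomial $G$. Some exception in Theorem~\ref{T2} is unavoidable, since partial sums of fractional Gaussian noise itself have no error at all.

\section{Proof of Theorem \ref{T1}}\label{s:up}
{\bf Notation.} We write $n=\gamma_j$, $F=F_j$, $a_\ell=a_{j,\ell}$, $A_n=A_j$, and
\[
\eta=n^{-\delta/2},\qquad\epsilon=n^{-d(q)},\qquad\rho=r_j+\beta_j,\qquad B=\lfloor n^{\delta/100}\rfloor .
\]
Thus $1/n\le\epsilon^2\le\rho\to0$, $\eta^qn^{-H}=1/n$ and $n^{-H}=\epsilon/\sqrt n$. By \eqref{Abound},
\begin{equation}\label{abound}
\sum_\ell|a_\ell|^2\le Cn,\qquad\max_\ell|a_\ell|=o(\sqrt n).
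\end{equation}
The index $\ell$ runs over $J=\Z\cap[-n^C,n^C]$, with $C\ge2$ so large that $J$ contains the support of $a$. We write $\negl$ for a quantity that is $O(n^{-m})$ for every $m$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $\negl$.

Choose $\lambda_0\in(0,1)$ with $f^*\ge f^*(0)/2$ on $[-\lambda_0,\lambda_0]$, and $\varsigma_0>0$ such that
\[
f_U(\lambda):=\varsigma_0|\lambda|\1_{|\lambda|\le\lambda_0}\le f(\lambda)/2 .
\]
We realize $X$ as $V+U$. Here $U$ is stationary Gaussian with spectral density $f_U$, independent of $\widehat W$, and
\[
V_\ell=\eta\,I_1(\e^{\i\ell\cdot/n}g_n),\qquad g_n(\zeta)=n^{-d}(f-f_U)^{1/2}(\zeta/n)\,\1_{|\zeta|\le\pi n}.
\]
The variances $\sigma_U^2$ and $\sigma_V^2=1-\sigma_U^2$ do not depend on $n$. We have $g_n\le Cg$, and $g_n\ge cg$ on $|\zeta|\le\lambda_0n$. Put
\[
\bar F=\E[F|V]=\sum_{k\ge q}\frac{c_k}{k!}\,\eta^{k-q}I_k\big((A_n\circ\Sigma_k)g_n^{\otimes k}\big),\qquad R=\bar F-Z,\qquad F^\circ=F-\bar F .
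\]
Since $f_U$ is bounded, \eqref{varineq} applied conditionally on $V$ gives
\begin{equation}\label{Fcirc}
\E|F^\circ|^2\le C\epsilon^2\,\E G(X_0)^2 .
\end{equation}

For a function $u$ write $\bar u(v)=\E u(v+U_0)$. Given $t\in\R^p$, set
\[
t_\ell=n^{-H}t\cdot a_\ell,\qquad x_\ell=t_\ell G,\qquad\tau_\ell=x_\ell\1_{|x_\ell|\le B},\qquad S_\ell=\overline{\min(x_\ell^2,B^2)} .
\]
For $v\in\R^J$ set
\[
\Theta(v)=\sum_\ell\bar\tau_\ell(v_\ell),\qquad S(v)=\sum_\ell S_\ell(v_\ell),\qquad\Psi(v)=\e^{-\i\Theta(v)}\,\E\,\e^{\i\sum_\ell x_\ell(v_\ell+U_\ell)} .
\]
Then
\begin{equation}\label{cond}
\E[\e^{\i t\cdot F}|V]=\e^{\i\Theta(V)}\Psi(V),\qquad\E S(V)\le C|t|^2\epsilon^2 .
\end{equation}
Lemma~\ref{L:amp} shows that $\Psi$ varies slowly along shifts that are small in the norm
\[
\|\psi\|_*=\sup\Big\{\Big|\sum z_\ell\psi_\ell\Big|:\ z\in\R^J\text{ has at most $B^4$ non-zero entries},\ \Var\sum z_\ell U_\ell\le1\Big\}.
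\]

Finally, let $\Upsilon$ be an even real Schwartz function on $\R^p$ whose Fourier transform equals $1$ on $|t|\le1$ and vanishes on $|t|\ge2$. Put $\Upsilon_T=T^p\Upsilon(T\cdot)$ and $\varphi_T=\varphi*\Upsilon_T$. For smooth $\varphi$ with polynomially bounded derivatives, let $\|\varphi\|_{(m)}=\sup_x(1+|x|)^{-m}|\varphi(x)|$ and
\[
\cE(\varphi)=\E[\nabla\varphi(Z)\cdot R]+\tfrac12\E[R^\top\nabla^2\varphi(Z)R]+\tfrac12\operatorname{tr}\big(\E[\nabla^2\varphi(Z)]\operatorname{Cov}F^\circ\big).
\]
The law of a vector is denoted by $\cL(\cdot)$, and the total variation norm by $\|\cdot\|$.

\medskip
The theorem rests on two propositions, which concern the low and the high Fourier modes of $\cL(F)$.

\begin{proposition}\label{P1}
We have $\E|F-Z|^2\le C\rho$ and $|\cE(\varphi)|\le C_m\rho\|\varphi\|_{(m)}$ for every $m$. If $T=\rho^{-c}$ with $c>0$ small enough, then, uniformly over Borel functions $|\varphi|\le1$,
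\[
\E\varphi_T(F)-\E\varphi_T(Z)=\cE(\varphi_T)+o(\rho).
\]
\end{proposition}

\begin{proposition}\label{P2}
If $G$ is not a.e.\ a polynomial, then for all $b<H$ and all $m$,
\[
|\E\e^{\i t\cdot F}|\le C_{b,m}(1+|t|)^{-m},\qquad|t|\le n^b .
\]
If $G$ is a polynomial, then $\|\cL(F)-\cL(F)*\Upsilon_T\|=O(\rho^2)$ for $T=\rho^{-c}$ and any $c>0$.
\end{proposition}

Let us deduce the theorem. Proposition~\ref{P1} gives $\|(\cL(F)-\cL(Z))*\Upsilon_T\|\le C\rho$. By Lemma~\ref{L:nondeg}, $Z$ has a Schwartz density, so
\[
\|\cL(Z)-\cL(Z)*\Upsilon_T\|=O(\rho^2),\qquad d_{TV}(Z+n^{-b}\mathcal N,Z)\le Cn^{-2b}\le C\rho .
\]
For polynomials, (iii) and hence (i) and (ii) follow.

Otherwise let $\mu=\cL(F+n^{-b}\mathcal N)$. Apply Proposition~\ref{P2} with an exponent in $(b,H)$, and use the Gaussian factor for larger $|t|$. This gives $\int_{|t|\ge T}|\widehat\mu|=O(\rho^m)$ for all $m$. So $\mu-\mu*\Upsilon_T$ has a density bounded by $O(\rho^{p+2})$. Its mass outside the ball of radius $1/\rho$ is $O(\rho^2)$ by Chebyshev's inequality. Hence $\|\mu-\mu*\Upsilon_T\|=O(\rho^2)$, and (ii) follows.

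For (i), choose $b\in(2d(q),H)$, which is possible because $H<1$. W.o.p.\ $|n^{-b}\mathcal N|\le s:=n^{-b}\log n\le\rho$. The $s$-neighborhood of the boundary of a convex set meets the centered ball of radius $u\ge1$ in a set of volume at most $Csu^{p-1}$. It therefore contains $Z$ with probability at most $Cs$. Applying (ii) to the inner and outer parallel sets of $\mathcal C$ gives (i). \qed

\subsection{Proof of Proposition \ref{P1}}
\emph{Step 1: kernel estimates.} For $\Lambda=1,2,4,\dots$ let $Q_1=\{|\zeta|_\infty\le1\}$ and $Q_\Lambda=\{\Lambda/2<|\zeta|_\infty\le\Lambda\}$ for $\Lambda\ge2$. Let $R_k$ be the component of $R$ in the $k$th chaos, and $R_{k,\Lambda}$ the part of $R_k$ whose kernel is carried by $Q_\Lambda$.

If $\Lambda\ge2$, some coordinate exceeds $\Lambda/2$ in modulus on $Q_\Lambda$. Bound its weight $g_n^2$ by $C\Lambda^{\delta-1}$ and integrate it against $|A_n|^2$ over one period. For each other coordinate use
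\[
\eta^2\int_{-\Lambda}^\Lambda g_n^2\le\min\{\sigma_V^2,C(\Lambda/n)^\delta\}.
\]
On $Q_1$ use that $A_n$ is bounded. For $k>q$ this gives, with $C$ independent of $k$,
\begin{equation}\label{kern}
\|R_{k,\Lambda}\|_2^2\le Ck\epsilon^2(\Lambda/n)^{\delta-1}\min\{\sigma_V^2,C(\Lambda/n)^\delta\}^{k-1}\,\1_{\Lambda<2\pi n}.
\end{equation}
Fix $k_0\ge2/\delta$. Then
\begin{equation}\label{kern2}
\|R_{k,\Lambda}\|_2\le\begin{cases}C\epsilon(\Lambda/n)^{-d(k)},&q<k<k_0,\\ C\sqrt k\,\sigma_V^k\,\epsilon(\Lambda/n)^{1/2},&k\ge k_0.\end{cases}
\end{equation}
The same computation yields
\begin{equation}\label{Ztail}
\|Z-\E[Z|\cF_\Lambda]\|_2\le C(1+\Lambda)^{-d(q)},\qquad\Lambda\ge0,
\end{equation}
and $\|R_{q,\Lambda}\|_2\le C\Lambda^{-d(q)}$.

If $q\Lambda\le n$, the last bound improves by the factor $\omega_j(q\Lambda)+\Lambda/n$. To see this, split the kernel into a term containing $A_n-A$ and one containing $g_n^{\otimes q}-g^{\otimes q}$. Use $|g_n-g|\le C(\omega_j(\Lambda)+\Lambda/n)g$ on $[-\Lambda,\Lambda]$, and on $Q_1$ use the identity $(g^2)^{*q}=C|\cdot|^{-2d(q)}$. Since $\omega_j$ is bounded and non-decreasing,
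\begin{equation}\label{Rq}
\|R_q\|_2^2+\sum_\Lambda\Lambda^{-d(q)}\|R_{q,\Lambda}\|_2\le C(\beta_j+\epsilon^2).
\end{equation}

For $q<k<k_0$, \eqref{kern2} bounds $\|R_k\|_2^2$ by $C\eta^{2(k-q)}$, $C\epsilon^2\log n$ or $C\epsilon^2$, according as $k\delta<1$, $k\delta=1$ or $k\delta>1$. When $c_k\ne0$, each of these is $O(r_j)$. Choose $p_0\in(2,3]$ with $\sigma_V^2(p_0-1)<1$. Summing \eqref{hyper} over $k$ gives
\begin{equation}\label{Rnorm}
\|R\|_{2,p_0}\le C\rho^{1/2}.
\end{equation}
With \eqref{Fcirc}, this proves $\E|F-Z|^2\le C\rho$.

\medskip\emph{Step 2: the bound on $\cE$.} By linearity assume $\|\varphi\|_{(m)}\le1$. The two quadratic terms of $\cE$ are $O(\rho)$, by \eqref{ibp}, \eqref{Rnorm} and \eqref{Fcirc}. For the linear term, Lemma~\ref{L:gain} gives
\begin{equation}\label{lin}
|\E[\nabla\varphi(Z)\cdot R_{k,\Lambda}]|\le Ck\,\Lambda^{-d(q)}\|R_{k,\Lambda}\|_2 .
\end{equation}
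The term $k=q$ thus contributes $O(\beta_j+\epsilon^2)$, by \eqref{Rq}. The terms $k\ge k_0$ together contribute $O(\epsilon^2)$, by \eqref{kern2}.

Let $q<k<k_0$. If $k(q-1)$ is odd, the map $\widehat W\mapsto-\widehat W$ fixes $Z$ and changes the sign of $R_k$, so the contribution vanishes. In general, \eqref{lin} is at most
\[
C\epsilon^2(\Lambda/n)^{(k+q)\delta/2-1}.
\]
The sum over $\Lambda<2\pi n$ is $O(\eta^{k-q})$ if $(k+q)\delta<2$, and $O(\epsilon^2)$ if $(k+q)\delta>2$.

Suppose now that $(k+q)\delta=2$, and let $\Lambda\ge8$. Let $\Phi$ be the part of $R_{k,\Lambda}$ in which all frequencies exceed $\sqrt\Lambda$ in modulus. As in Step 1, the remaining part obeys \eqref{kern2} with an extra factor $\Lambda^{-\delta/4}$. Next consider $\Gamma_{\Lambda/2}\Phi$, defined in Lemma~\ref{L:gain}. In each term of its product expansion, at most $q$ of the $k$ variables of $\Phi$ are contracted. One variable therefore survives, and $\E[\Gamma_{\Lambda/2}\Phi|\cF_{\sqrt\Lambda}]=0$. A second application of Lemma~\ref{L:gain}, to each chaos component, gains a factor $\Lambda^{-d(q)/2}$. So the left side of \eqref{lin} is at most $C\epsilon^2(\Lambda^{-\delta/4}+\Lambda^{-d(q)/2})$, and the sum is again $O(\epsilon^2)$.

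Altogether $|\cE(\varphi)|\le C\rho$.

\medskip\emph{Step 3: comparison of $\bar F$ and $Z$.} The derivatives of $\varphi_T$ of order at most three are $O(T^3)$. By Taylor's formula and \eqref{Rnorm}, the difference $\E\varphi_T(\bar F)-\E\varphi_T(Z)$ equals the first two terms of $\cE(\varphi_T)$, up to $O(T^3\rho^{p_0/2})$. This is $o(\rho)$ for small $c$.

\medskip\emph{Step 4: comparison of $F$ and $\bar F$.} Write $\approx$ for equality up to $O(\rho^{1+c'}(1+|t|)^3)$, where $c'>0$ is small and does not depend on $c$. We have
\[
\E|t\cdot\bar F-\Theta(V)|\le\sum_\ell\E|x_\ell-\tau_\ell|(X_\ell)\le C|t|^2\epsilon^2/B .
\]
Hence, by \eqref{cond},
\begin{equation}\label{two}
\E\e^{\i t\cdot F}-\E\e^{\i t\cdot\bar F}\approx\E[\e^{\i t\cdot\bar F}(\Psi(V)-1)],\qquad\E\e^{\i t\cdot F^\circ}-1\approx\E[\Psi(V)-1].
\end{equation}

Let $Z^\lo=\E[Z|\cF_{\sqrt n}]$ and $V^\lo=\E[V|\cF_{\sqrt n}]$. By \eqref{Ztail}, $\|Z-Z^\lo\|_2\le C\rho^{1/4}$. Together with \eqref{hyper} and \eqref{Rnorm}, this gives
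\[
\P(|\bar F-Z^\lo|>\rho^{c'})\le C\rho^{1+c'} .
\]
Since $|\Psi-1|\le C\min(1,S)$ by Lemma~\ref{L:amp}, we may replace $\bar F$ by $Z^\lo$ on the right of the first relation in \eqref{two}.

By Lemma~\ref{L:norm}, $\|V^\lo\|_*\le B^{-12}$ w.o.p. Also $\P(S(V)>B^3)\le C|t|^2\epsilon^2B^{-3}$. Lemma~\ref{L:amp} with $L=m=1$ then gives $\E|\Psi(V)-\Psi(V-V^\lo)|\approx0$. As $V-V^\lo$ is independent of $Z^\lo$, the expectation factorizes. Replacing $Z^\lo$ by $Z$ and using the second relation in \eqref{two}, we obtain
\[
\E\e^{\i t\cdot F}-\E\e^{\i t\cdot\bar F}\approx\E\e^{\i t\cdot Z}\,\big(\E\e^{\i t\cdot F^\circ}-1\big).
\]

Let $\widetilde F$ be a copy of $F^\circ$ independent of $Z$, and put
\[
\mu'=\cL(F)-\cL(\bar F)-\cL(Z+\widetilde F)+\cL(Z).
\]
We have shown that $\widehat{\mu'}\approx0$, so the density of $\mu'*\Upsilon_T$ is $O(T^{p+3}\rho^{1+c'})$. Each of the four vectors is within $C\rho^{1/2}$ of $Z$ in $L^2$, so $|\mu'|(|x|>T)\le C\rho T^{-2}$. Splitting space at radius $2T$ gives
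\[
\|\mu'*\Upsilon_T\|\le CT^{2p+3}\rho^{1+c'}+C\rho T^{-2}=o(\rho)
\]
for small $c$.

Finally, $y\mapsto\E\varphi_T(Z+y)$ has uniformly bounded derivatives, and $\widetilde F$ is centered. So $\E\varphi_T(Z+\widetilde F)-\E\varphi_T(Z)$ equals the third term of $\cE(\varphi_T)$, up to $C\,\E\min(|F^\circ|^2,|F^\circ|^3)$. Write $G$ as a polynomial plus a remainder of $L^2$ norm at most $\varepsilon$. By \eqref{Fcirc} and \eqref{hyper}, this error is at most $C_\varepsilon\epsilon^3+C\varepsilon^2\epsilon^2$. It is therefore $o(\epsilon^2)$. \qed

\subsection{Proof of Proposition \ref{P2}}
\emph{Step 1: the range $1\le|t|\le B/\epsilon$.} Fix $L$, and take $\chi_i$ and $\theta_i$, $i\le Lp$, from Lemma~\ref{L:nondeg}. By Fourier inversion and dominated convergence,
\begin{equation}\label{weak}
\frac1n\sum_\ell a_\ell\,\chi_i(\ell/n)^q\longrightarrow\theta_i .
\end{equation}
For a constant $\varsigma>0$ define
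\[
\psi_i(\ell)=\frac{\varsigma\eta}{2\pi}\int_{|\zeta|\le\sqrt n}\e^{\i\ell\zeta/n}\widehat\chi_i(\zeta)\dd\zeta=\varsigma\eta\,\chi_i(\ell/n)+\negl .
\]
By Lemma~\ref{L:norm}, $\|\psi_i\|_*\le CB^4\eta\le B^{-12}$. Since $g_n\ge cg$ on $|\zeta|\le\sqrt n$, the Cauchy--Schwarz inequality gives
\[
\Big|\sum_\ell z_\ell\psi_i(\ell)\Big|^2\le C\varsigma^2\Var\sum_\ell z_\ell V_\ell,\qquad z\in\R^J .
\]
For small $\varsigma$ we can thus write $V=V'+\sum_iN_i\psi_i$ on $J$, where the $N_i$ are standard Gaussian and $V',N_1,\dots,N_{Lp}$ are independent. Set
\[
\Theta_i(s)=\sum_\ell\big[\bar\tau_\ell\big(V'_\ell+s\varsigma\eta\chi_i(\ell/n)\big)-\bar\tau_\ell(V'_\ell)\big].
\]
The supports of the $\chi_i$ are disjoint, and $\bar\tau_\ell$ is $CB$-Lipschitz. Hence, when $|N|_\infty\le\log n$,
\begin{equation}\label{split}
\Theta(V)=\Theta(V')+\sum_i\Theta_i(N_i)+\negl .
\end{equation}

We claim that for each fixed $\varepsilon>0$, w.o.p.\ and for all $|s|\le\log n$,
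\begin{equation}\label{good}
S(V')\le B^{7/2},\qquad|\Theta_i^{(q)}(s)-\varsigma^qc_q\,t\cdot\theta_i|\le\varepsilon|t|,\qquad|\Theta_i^{(q+1)}(s)|\le|t| .
\end{equation}
The probability estimate is uniform in $t$.

To prove this, let $J_0$ consist of the $O(n)$ indices with $\ell/n\in\bigcup_i\operatorname{supp}\chi_i$. By \eqref{abound}, $\eta^q\sum_{J_0}|t_\ell|\le C|t|$ and $\max_\ell|t_\ell|=o(B)$. The Cauchy--Schwarz inequality and Gaussian integration by parts give, uniformly in $\ell$,
\[
\E|\bar\tau_\ell^{(q)}(V_\ell)|\le C|t_\ell|,\qquad\E\bar\tau_\ell^{(q)}(V_\ell)=\E[\tau_\ell H_q](X_\ell)=t_\ell(c_q+o(1)).
\]
Apply Lemma~\ref{L:conc} to the functions $S_\ell$, $\overline{|\tau_\ell|}$ and $\chi_i(\ell/n)^q\bar\tau_\ell^{(q)}$, which are bounded by $B^2$, $B$ and $CB$. Using \eqref{cond}, \eqref{weak} and $B^2\eta^q\to0$, we get w.o.p.
\begin{gather*}
S(V)\le2B^3,\qquad\eta^q\sum_{J_0}\overline{|\tau_\ell|}(V_\ell)\le C|t|,\\
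\Big|\eta^q\sum_\ell\chi_i(\ell/n)^q\,\bar\tau_\ell^{(q)}(V_\ell)-c_q\,t\cdot\theta_i\Big|\le\varepsilon|t|/2 .
\end{gather*}
Also $|N|_\infty\le\log n$ w.o.p. The arguments of $\bar\tau_\ell$ in $\Theta_i(s)$ are then within $C\eta\log n$ of $V_\ell$. By \eqref{ratio}, moving them to $V_\ell$ changes $\Theta_i^{(q)}$ by $O(|t|\eta\log^{q+2}n)$. The same inequality bounds $\Theta_i^{(q+1)}$ by this quantity, and gives $S(V')\le CB^3$. This proves \eqref{good}.

Condition on a value of $V'$ satisfying \eqref{good}. By Lemma~\ref{L:amp}, $\Psi(V)$ is within $O(B^{-m})$ of a polynomial in $N$ with bounded degree and coefficients, when $|N|_\infty\le\log n$. By \eqref{cond} and \eqref{split}, $\E[\e^{\i t\cdot F}|V']$ is then, up to $O(B^{-m})$, a bounded linear combination of products
\[
\prod_{i\le Lp}\int_{-\log n}^{\log n}\e^{\i\Theta_i(s)}s^{\nu_i}\e^{-s^2/2}\dd s .
\]
For small $\varepsilon$, at least $L$ indices satisfy $|\Theta_i^{(q)}|\ge c|t|$ on the whole interval. Each corresponding integral is $O(|t|^{-1/q})$. For $q\ge2$ this is van der Corput's lemma \cite[Chapter VIII]{St}. For $q=1$ it follows by integration by parts and the last bound in \eqref{good}. Therefore
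\[
|\E\e^{\i t\cdot F}|\le C|t|^{-L/q}+CB^{-m}.
\]
As $|t|\le n$ and $L,m$ are arbitrary, this is the required bound.

\medskip\emph{Step 2: the range $B/\epsilon\le|t|\le n^b$, for non-polynomial $G$.} By \eqref{weak} and \eqref{abound}, at least $cn$ indices $|\ell|\le Cn$ satisfy
\[
c|t|n^{-H}\le|t_\ell|\le C|t|n^{-H}.
\]
Fix an integer $\mathsf m\ge2\pi/\lambda_0$. Keep a set $I$ of at least $cn/\mathsf m$ such indices in one residue class modulo $\mathsf m$. After a translation we may take this class to be $0$.

Let $\xi^1,\dots,\xi^{\mathsf m-1}$ be independent stationary Gaussian sequences with spectral density $\1_{[-\pi/\mathsf m,\pi/\mathsf m]}$, and put
\[
U^r_\ell=\varsigma\sin\big(\pi(\ell-r)/\mathsf m\big)\,\xi^r_\ell .
\]
The sequence $U^r$ vanishes on the class $r$. On the class $0$ it is i.i.d.\ and non-degenerate. With $\widehat z(\lambda)=\sum z_\ell\e^{\i\ell\lambda}$, we have $\Var\sum z_\ell U^r_\ell\le\varsigma^2\int_{-\lambda_0}^{\lambda_0}|\widehat z|^2$. So for small $\varsigma$ we may write $X=X'+\sum_rU^r$ on $J$, with independent Gaussian summands.

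Factor $\e^{\i t\cdot F}$ according to the residue classes. The factor of the class $r\ge1$ has modulus one and does not depend on $U^r$. Applying the Cauchy--Schwarz inequality successively, each time duplicating one of $U^1,\dots,U^{\mathsf m-1}$, removes these factors one by one. By independence within the class $0$, we get
\begin{equation}\label{box}
|\E\e^{\i t\cdot F}|^{2^{\mathsf m-1}}\le\E\prod_{\ell\equiv0}\phi(t_\ell,X'_\ell),\qquad\phi(s,x)=\E\e^{\i s\mathsf D_x}\in[0,1].
\end{equation}
Here
\[
\mathsf D_x=\sum_{w\in\{0,1\}^{\mathsf m-1}}(-1)^{|w|}\,G\Big(x+\sum_ry_r^{w_r}\Big),
\]
where all the $y_r^0,y_r^1$ are independent and have the law of $U^r_0$.

The variable $\mathsf D_0$ is not a.s.\ zero. Otherwise $G^{(\mathsf m-1)}$ would vanish as a distribution, and $G$ would be a polynomial. Changing $x$ amounts to translating $(y_1^0,y_1^1)$. Hence, for a suitable $u$, the function $x\mapsto\E[\mathsf D_x^2\1_{|\mathsf D_x|\le u}]$ is continuous and positive. It follows that
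\[
\phi(s,x)\le1-cs^2\qquad\text{for }|x|\le3,\ |s|\le1/u .
\]

The covariance matrix of $X'_I$ is dominated by that of $X_I$. The latter has norm at most $Cn^{2d}$, as one sees by splitting $\int|\widehat z|^2f$ at $|\lambda|=1/n$. Gaussian concentration gives $\sum_I(X'_\ell)^2\le4|I|$ with probability at least $1-\e^{-cn^\delta}$. On that event, $|X'_\ell|\le3$ for at least half of $I$. Since $\max_I|t_\ell|\to0$, the right side of \eqref{box} is at most
\[
\e^{-c|t|^2\epsilon^2}+\e^{-cn^\delta}\le\e^{-cB^2}+\e^{-cn^\delta}=\negl .
\]

\medskip\emph{Step 3: polynomials.} Now $F-Z$ lies in a fixed finite sum of chaoses of $(\widehat W,U)$, so all its Sobolev norms are $O(\rho^{1/2})$. The Malliavin determinants $\mathsf d_F$ and $\mathsf d_Z$ thus differ by $O(\rho^{1/2})$ in every $L^s$. Fix $0<a<\min(c,1)/4$. By Lemma~\ref{L:nondeg}, $\P(\mathsf d_F\le2\rho^a)=O(\rho^m)$ for all $m$.

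Let $\chi$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Integrate by parts with the localizing weight $\chi(\rho^{-a}\mathsf d_F)$, as in \cite{BC}. Each step costs at most $C\rho^{-2a}$, so
\[
|\E[\partial^\nu\varphi(F)\,\chi(\rho^{-a}\mathsf d_F)]|\le C_\nu\rho^{-2a|\nu|}\|\varphi\|_\infty .
\]
Thus, up to mass $O(\rho^2)$, the law of $F$ has a density whose derivatives of order $m$ have $L^1$ norm $O(\rho^{-2am})$. All moments of $\Upsilon$ of positive order vanish. Convolution with $\Upsilon_T$ therefore changes this density by $O((\rho^{-2a}/T)^m)$ in $L^1$, which is $O(\rho^2)$ for large $m$. \qed

\section{Proof of Theorem \ref{T2}}\label{s:low}
Under \eqref{reg} we have $\rho\asymp r_j$, and the upper bound is Theorem~\ref{T1}. For the lower bound it is enough to find a fixed polynomial $P$ with $|\cE(P)|\ge c\rho$.

Indeed, let $\varphi$ be $P$ times a smooth cutoff at a large fixed radius. Then $\|P-\varphi\|_{(\deg P+1)}$ is small, so $|\cE(\varphi)|\ge c\rho/2$ by Proposition~\ref{P1}. Since $\|\varphi-\varphi_T\|_\infty=O(\rho^2)$, the same proposition gives $|\E\varphi(F)-\E\varphi(Z)|\ge c\rho/4$. The left side is at most $\|\varphi'\|_1$ times the Kolmogorov distance.

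Note also that $\cE(x^2)=\Var F-\Var Z$.

\medskip\emph{Case (i).} We have $f_G=\sum_kc_k^2f^{\star k}/k!$, where $\star$ is periodic convolution. In this case every $k>q$ with $c_k\ne0$ satisfies $k\delta>1$. Since $f\in L^s$ for all $s<1/(1-\delta)$, Young's inequality shows that these $f^{\star k}$ are continuous. They are uniformly bounded because $\|f\|_1=1$.

For the term $k=q$, put $u=f\1_{[-\pi,\pi]}$ and $w=u-g^2$. By \eqref{reg},
\[
|w(\lambda)|\le C|\lambda|^{\delta-1}\min(1,|\lambda|)^\beta .
\]
If $q=1$, then $w$ is bounded and tends to $0$ at the origin. If $q\ge2$, then $u^{*q}-(g^2)^{*q}$ is a sum of convolutions on $\R$ of $w$ with functions bounded by $C|\lambda|^{(q-1)\delta-1}$. Split each factor at $|\lambda|=1$. The conditions $q\delta+\beta>1$ and $q\delta<1$ put each resulting pair in conjugate Lebesgue spaces, so these convolutions are bounded and continuous. Periodizing $u^{*q}$ adds finitely many terms, which are bounded on $[-\pi,\pi]$ and continuous at $0$. This proves \eqref{fG}, and shows that $f_G-C_G|\lambda|^{-2d(q)}$ is bounded.

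Now
\[
\Var F=\epsilon^2\int_{-\pi n}^{\pi n}|A_n(\zeta)|^2f_G(\zeta/n)\dd\zeta,\qquad\Var Z=C_G\int_\R|A(\zeta)|^2|\zeta|^{-2d(q)}\dd\zeta .
\]
By \eqref{Abound}, \eqref{reg} and the Cauchy--Schwarz inequality on dyadic intervals,
\[
\int_{-\pi n}^{\pi n}\big||A_n|^2-|A|^2\big|\,|\zeta|^{-2d(q)}\dd\zeta\le C\epsilon^2\sum_{\Lambda<2\pi n}(\Lambda/n)^{\beta-2d(q)}\Lambda^{1/2-\alpha}=o(\epsilon^2).
\]
The part of $\Var Z$ coming from $|\zeta|>\pi n$ is also $o(\epsilon^2)$. Dominated convergence gives
\begin{equation}\label{vardiff}
\Var F-\Var Z=\epsilon^2\Big(\kappa_G\int_\R|A|^2+o(1)\Big),
\end{equation}
and we take $P=x^2$.

\medskip\emph{Case (ii).} Here $k\delta\le1$. For $C\le\Lambda\le cn$, restrict $\zeta_2,\dots,\zeta_k$ to $[0.6\Lambda,0.9\Lambda]/(k-1)$. Restrict $\Sigma_k(\zeta)$ to a fixed bounded interval on which $A$ is non-null. This region lies in $Q_\Lambda$, and it gives
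\[
\|R_{k,\Lambda}\|_2^2\ge c\,\eta^{2(k-q)}\Lambda^{k\delta-1}.
\]
Summing over $\Lambda$, we get $\|R_k\|_2^2\ge cr_{j,k}$. By \eqref{lin} and \eqref{Rq}, $\E[ZR_q]=O(\epsilon^2)$. Hence $\cE(x^2)\ge\|R_k\|_2^2-C\epsilon^2\ge c\rho$.

\medskip\emph{Case (iii).} We may assume that $\theta\ge0$ and that (ii) does not apply. Then $r_j=\eta^{k-q}$ for one index $k$ with $c_k\ne0$, $k(q-1)$ even and $(k+q)\delta<2$. The estimates in Steps 1 and 2 of the proof of Proposition~\ref{P1} show that all other terms of $\cE$ are $o(r_j)$. Thus
\[
\cE(x^{k+1})=(k+1)\,\E[Z^kR_k]+o(r_j).
\]
By \eqref{lin}, the terms $\eta^{q-k}\E[Z^kR_{k,\Lambda}]$ are dominated by the summable sequence $C\Lambda^{-d(q)-d(k)}$. So $\eta^{q-k}\E[Z^kR_k]\to c_k\mathcal M/k!$, where
\[
\mathcal M=\sum_\Lambda\E\big[Z^kI_k\big(\1_{Q_\Lambda}(A\circ\Sigma_k)g^{\otimes k}\big)\big].
\]
It remains to show that $\mathcal M\ne0$.

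The function $\theta$ is integrable, since it is non-negative and its Fourier transform is bounded. Let $\xi_s(x)=I_1(\e^{\i x\zeta-s\zeta^2}g(\zeta))$ for $s>0$, and let $Z_{m,s}=\int\theta(x)\,{:}\xi_s(x)^m{:}\dd x$, where the colons denote Wick powers. The same domination gives $\mathcal M=\lim_{s\to0}\E[Z^kZ_{k,s}]$. Moreover $c_qZ_{q,s}/q!\to Z$ with all moments.

The covariance of $\xi_s(x)$ and $\xi_{s'}(y)$ is a Gaussian mollification of $C|x-y|^{-\delta}$, so it is positive. In the diagram formula for $\E[Z_{q,s'}^kZ_{k,s}]$, every term is therefore non-negative. By Fatou's lemma, $\mathcal M/c_q^k>0$ provided one diagram exists.

To construct one, join the vertex of degree $k$ once to each of the $k$ other vertices. Join those among themselves by $(q-1)/2$ copies of a cycle if $q$ is odd, and by $q-1$ copies of a perfect matching if $k$ is even. So we may take $P=x^{k+1}$. \qed

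\section{Auxiliary lemmas}\label{s:aux}
The first two lemmas concern the limit $Z$. For bounded weights on an interval, the non-degeneracy in the first one is due to Moldavskaya \cite{Mo}.

\begin{lemma}\label{L:nondeg}
For each $L$ there are $\chi_1,\dots,\chi_{Lp}\in C_c^\infty(\R)$ with disjoint supports, and $c>0$, such that the vectors $\theta_i=\int\theta\chi_i^q$ have the following property: for every unit vector $e$, at least $L$ indices satisfy $|e\cdot\theta_i|\ge c$.

The Malliavin determinant of $Z$ has all negative moments. Consequently $Z$ has a Schwartz density, and for all $s>1$, all $m$ and all multi-indices $\nu$,
\begin{equation}\label{ibp}
|\E[\partial^\nu\varphi(Z)\Phi]|\le C\|\varphi\|_{(m)}\|\Phi\|_{|\nu|,s}.
\end{equation}
\end{lemma}
\begin{proof}
By linear independence, the values of $\theta$ at its Lebesgue points outside any finite set span $\R^p$. Choose $Lp$ distinct Lebesgue points whose values form $L$ bases, and narrow non-negative bumps $\chi_i$ around them. The $\theta_i$ then form $L$ bases, and compactness of the sphere gives $c$.

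Let $\mathsf h_i=\overline{\widehat\chi_i}/(2\pi g)$. Differentiating $Z$ in the direction $\mathsf h_i$ lowers the order by one and replaces $\theta$ by $\theta\chi_i$. Hence $D_{\mathsf h_i}^qZ=c_q\theta_i$, and $D_{\mathsf h_i}D_{\mathsf h_{i'}}Z=0$ for $i\ne i'$.

Write the projection of the noise on the span of the $\mathsf h_i$ as $\sum_iN_i\mathsf h_i$. The vector $N$ is non-degenerate Gaussian. Conditionally on the orthogonal part, $D_{\mathsf h_i}Z$ is a polynomial in $N_i$ alone, of degree at most $q-1$, with leading coefficient $c_q\theta_i/(q-1)!$.

If $q\ge2$ and $|e\cdot\theta_i|\ge c$, the inequality $|e\cdot D_{\mathsf h_i}Z|\le x$ confines $N_i$ to a set of length at most $Cx^{1/(q-1)}$. There are $L$ such indices, so
\[
\sup_{|e|=1}\P(\|D(e\cdot Z)\|\le x)\le C_Lx^{L/(q-1)} .
\]
For $q=1$ the norm is deterministic and bounded below. As $L$ is arbitrary, \cite[Lemma 2.3.1]{Nu} gives the negative moments. The remaining assertions are the standard consequences of non-degeneracy \cite[Propositions 2.1.4 and 2.1.5]{Nu}.
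\end{proof}

\begin{lemma}\label{L:gain}
Let $\Lambda\ge0$, and let $\Phi$ belong to the $k$th chaos, with $\E[\Phi|\cF_\Lambda]=0$. Let $\Phi'$ be obtained by dividing its kernel by the number of coordinates with $|\zeta_i|>\Lambda$. Put $\Gamma_\Lambda\Phi=\langle DZ,\1_{|\zeta|>\Lambda}D\Phi'\rangle$. Then $\E[\varphi(Z)\Phi]=\E[\nabla\varphi(Z)\cdot\Gamma_\Lambda\Phi]$ and
\[
|\E[\partial^\nu\varphi(Z)\Phi]|\le Ck^{(|\nu|+1)/2}(1+\Lambda)^{-d(q)}\|\Phi\|_2\|\varphi\|_{(m)} .
\]
Moreover $\|\Gamma_\Lambda\Phi\|_2\le C_k(1+\Lambda)^{-d(q)}\|\Phi\|_2$.
\end{lemma}
\begin{proof}
The process $u=\1_{|\zeta|>\Lambda}D\Phi'$ has divergence $\Phi$, and $\E\|u\|^2=\E[\Phi\Phi']\le\|\Phi\|_2^2$. The identity follows by duality. In $\langle DZ,u\rangle$ we may replace $Z$ by $Z-\E[Z|\cF_\Lambda]$. H\"older's inequality, \eqref{hyper} and \eqref{Ztail} then give
\[
\|\Gamma_\Lambda\Phi\|_{m',3/2}\le Ck^{m'/2}(1+\Lambda)^{-d(q)}\|\Phi\|_2
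\]
for every $m'$, and likewise the $L^2$ bound. Now apply \eqref{ibp}.
\end{proof}

The next lemmas use \cite[Theorem 1(i)]{CDP}. It states that if a centered Gaussian vector $\xi$ has coordinates of variance $\sigma^2$ and covariance matrix at most $\kappa\sigma^2\mathrm{Id}$, then for measurable $u_\ell\ge0$,
\begin{equation}\label{holder}
\E\prod_\ell u_\ell(\xi_\ell)\le\prod_\ell\big(\E u_\ell(\xi_\ell)^\kappa\big)^{1/\kappa}.
\end{equation}
Taking $u_\ell=\e^{sw_\ell}$ and letting $s\to0$ gives, first for bounded and then for square integrable $w_\ell$,
\begin{equation}\label{varineq}
\Var\sum_\ell w_\ell(\xi_\ell)\le\kappa\sum_\ell\Var w_\ell(\xi_\ell).
\end{equation}
For $\xi=U$ both hold with a constant $\kappa\ge2$.

We also use the following bound. If $|u|\le n$ and $|y|\le C/\log n$, then
\begin{equation}\label{ratio}
|\bar u^{(m)}(v+y)|\le C(\log n)^m\,\overline{|u|}(v)+\negl .
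\end{equation}
To see this, put the shift and the derivatives on the density of $U_0$, and compare densities on $[-\log n,\log n]$.

\begin{lemma}\label{L:conc}
Fix $\varepsilon>0$. Uniformly over measurable functions $|u_\ell|\le1$, w.o.p.
\[
\Big|\sum_{\ell\in J}\big(u_\ell(V_\ell)-\E u_\ell(V_\ell)\big)\Big|\le\varepsilon\sum_{\ell\in J}\E|u_\ell(V_\ell)|+B .
\]
\end{lemma}
\begin{proof}
It suffices to treat $0\le u_\ell\le1$, with $B/2$ in place of $B$. Let $V^1$ be the part of $V$ with frequencies $|\lambda|\le B^{-1/2}$. Its variance is $O(B^{-\delta/2})$, so w.o.p.\ $\max_J|V^1_\ell|\le B^{-\delta/8}$. On this event, comparing Gaussian densities on $[-\log n,\log n]$ gives
\[
\mu:=\sum\E[u_\ell(V_\ell)|V^1]=(1+o(1))\sum\E u_\ell(V_\ell)+\negl .
\]
The independent remainder $V-V^1$ satisfies \eqref{holder} with $\kappa=CB^{1/2}$. For $0<s\le1$ this yields
\[
\E\Big[\exp\Big(\pm\frac s\kappa\sum u_\ell(V_\ell)\Big)\Big|V^1\Big]\le\exp\big((\pm s+s^2)\mu/\kappa\big).
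\]
So a deviation from $\mu$ larger than $s\mu+B/4$ has conditional probability at most $2\e^{-sB/(4\kappa)}=\negl$. Take $s=\min(1,\varepsilon/2)$.
\end{proof}

The last two lemmas control the function $\Psi$. For $I\subset J$, let $\mathsf C_I$ be the covariance matrix of $U_I$. It is invertible, and $\|\psi\|_*=\max_{|I|\le B^4}|\mathsf C_I^{-1/2}\psi_I|$.

\begin{lemma}\label{L:norm}
If $\psi_\ell=\int_{|\lambda|\le\lambda_0/2}\e^{\i\ell\lambda}u(\lambda)\dd\lambda$, then $\|\psi\|_*\le CB^4\|u\|_1$. Moreover $V^\lo=\E[V|\cF_{\sqrt n}]$ satisfies $\|V^\lo\|_*\le B^{-12}$ w.o.p.
\end{lemma}
\begin{proof}
Put $k=B^4$ and $a=\lambda_0/4$, and let $z$ have at most $k$ non-zero entries. The exponentials appearing in $\widehat z$ span a translation invariant space of dimension at most $k$. The squared moduli of an orthonormal basis of this space in $L^2[-a,a]$ have total integral at most $k$. So there is $y\in[-a,a]$ such that $|w(y)|^2\le\frac k{2a}\int_{-a}^a|w|^2$ for every $w$ in the space. By translation,
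\[
\sup_{|\lambda|\le\lambda_0/2}|\widehat z(\lambda)|^2\le\frac{2k}{\lambda_0}\int_{-\lambda_0}^{\lambda_0}|\widehat z|^2 .
\]
In particular, at most half of this integral comes from $|\lambda|\le\lambda_0/(8k)$. On the rest of $[-\lambda_0,\lambda_0]$ we have $f_U\ge c/k$. Hence
\[
\sup_{|\lambda|\le\lambda_0/2}|\widehat z(\lambda)|^2\le Ck^2\Var\sum z_\ell U_\ell,
\]
which proves the first assertion.

The spectrum of $V^\lo$ lies in $|\lambda|\le n^{-1/2}$, and its variance is at most $CB^{-50}$. For $|I|\le B^4$, the last display shows that $\mathsf C_I^{-1/2}V^\lo_I$ has covariance at most $CB^{-42}\mathrm{Id}$. Its norm thus exceeds $B^{-12}$ with probability at most $2^{B^4}\e^{-cB^{18}}$. A union bound over the at most $n^{CB^4}$ sets $I$ completes the proof.
\end{proof}

\begin{lemma}\label{L:amp}
We have $|\Psi-1|\le C\min(1,S)$. Fix $L,m\ge1$. Suppose that $S(v)\le B^{7/2}$ and $\|\psi_i\|_*\le B^{-12}$ for $i\le L$. Then there is a polynomial $P$ on $\R^L$, of degree less than $m$, with bounded coefficients and $P(0)=\Psi(v)$, such that
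\[
\Big|\Psi\Big(v+\sum_is_i\psi_i\Big)-P(s)\Big|\le CB^{-m}\min(1,S(v))+\negl,\qquad|s|_\infty\le\log n .
\]
The constants do not depend on $t$, $v$ or the $\psi_i$.
\end{lemma}
\begin{proof}
Write $\Psi(v)=\E\prod_\ell(1+w_\ell)$, where
\[
w_\ell=\exp\{\i x_\ell(v_\ell+U_\ell)-\i\bar\tau_\ell(v_\ell)\}-1 .
\]
Both $\P(|x_\ell(v_\ell+U_\ell)|>B)$ and $\Var\tau_\ell(v_\ell+U_\ell)$ are at most $S_\ell(v_\ell)$. Replace $x_\ell$ by $\tau_\ell$, and use $|\e^{\i x}-1-\i x|\le x^2/2$ and \eqref{varineq}. This gives
\[
|\Psi(v)-1|\le CS(v),\qquad|\E w_\ell|+\E|w_\ell|^2\le CS_\ell(v_\ell).
\]
Since $|\Psi|\le1$, the first assertion follows.

For complex $|z|\le2$ we get $\E|1+zw_\ell|^\kappa\le1+CS_\ell(v_\ell)$. By \eqref{holder}, $|\E\prod(1+zw_\ell)|\le\e^{CS(v)}$. Cauchy's inequalities for this polynomial in $z$ give
\begin{equation}\label{local}
|\Psi(v)-\Psi_0(v)|\le2^{-B^4}\e^{CS(v)},\qquad\Psi_0(v):=\sum_{|I|\le B^4}\E\prod_{\ell\in I}w_\ell .
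\end{equation}

Let $s_0=B^{12}/\log n$ and $v(s)=v+\sum s_i\psi_i$. We have $|\psi_i(\ell)|\le\sigma_U\|\psi_i\|_*$. So \eqref{ratio} gives $S(v(s))\le CS(v)+\negl$ on the cube $[-s_0,s_0]^L$. By \eqref{local}, $\Psi(v(s))-\Psi_0(v(s))=\negl$ there.

By the Cameron--Martin formula for $U_I$, the term of $\Psi_0(v(s))$ indexed by $I$ equals
\[
\E\Big[\e^{\xi_s-\E\xi_s^2/2}\prod_{\ell\in I}\big(\exp\{\i x_\ell(v_\ell+U_\ell)-\i\bar\tau_\ell(v_\ell(s))\}-1\big)\Big],\qquad\xi_s=\sum_is_i\langle\mathsf C_I^{-1}\psi_{i,I},U_I\rangle .
\]
This is an entire function of $s$. On the polydisc $|s_i|\le2s_0$, the first factor has bounded $L^1$ norm. Also $|\bar\tau_\ell(v_\ell(s))|\le CB$ there, because $|\bar\tau_\ell(z)|\le B\exp((\operatorname{Im}z)^2/(2\sigma_U^2))$. There are at most $n^{CB^4}$ sets $I$, so $|\Psi_0(v(s))|\le\e^{CB^5}$ on the polydisc.

For $C'$ large, the Taylor polynomial $Q$ of $\Psi_0(v(s))$ of degree $C'B^5$ therefore differs from $\Psi(v(s))$ by $\negl$ on the real cube. Hence
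\[
\sup_{[-s_0,s_0]^L}|Q-1|\le C\min(1,S(v))+\negl .
\]
By Markov's inequality for polynomials, each differentiation multiplies this bound by at most $(C'B^5)^2/s_0\le CB^{-2}\log n$. Let $P$ be the Taylor polynomial of $Q$ at $0$ of degree $m-1$, with its constant term replaced by $\Psi(v)$. Taylor's formula on $|s|_\infty\le\log n$ gives the result.
\end{proof}

\end{document}
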